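\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Intrinsic volumes of cube sections]{Intrinsic volumes of cube sections,
external angles, and weighted medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_n$ be the unit cube centered at the origin of $\R^n$. Among its central
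hyperplane sections, the one orthogonal to $(1,1,0,\ldots,0)$ has the largest
volume (Ball) and the largest perimeter (K\"onig and Koldobsky). We extend
these results to a positive proportion of all intrinsic volumes. Namely, there
is an absolute constant $c>0$ such that
$$
V_k(Q_n\cap\theta^\perp)\leq \binom{n-2}{k}+\sqrt2\binom{n-2}{k-1}
$$
for all unit vectors $\theta$ whenever $k\leq cn$ or $k\geq(1-c)n$. We also
determine the equality cases and obtain a linear stability estimate. For the
remaining $k$ we prove the inequality if $\theta$ is close to an extremal
direction, has a dominant coordinate, or has only small coordinates; the
general case is left open. The proofs rest on an exact formula which expresses
$V_k(Q_n\cap\theta^\perp)$ through weighted medians of a heteroscedastic
Gaussian sample.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sections of the cube}
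Let $n\geq2$ and $Q_n=[-\frac12,\frac12]^n$. For a unit vector
$\theta\in\R^n$, consider the central section
$$
K_\theta:=Q_n\cap\theta^\perp .
$$
We ask which of these sections has the largest $k$-th intrinsic volume $V_k$,
$1\leq k\leq n-1$. Denote by $\delta(\theta)$ the Euclidean distance from
$\theta$ to the nearest vector of the form $(\pm e_i\pm e_j)/\sqrt2$, $i\ne j$.
If $\delta(\theta)=0$, then $K_\theta$ is a box with edge lengths
$\sqrt2,1,\ldots,1$, and $V_k(K_\theta)$ equals
\begin{equation}\label{eq:M}
M_{n,k}:=\binom{n-2}{k}+\sqrt2\binom{n-2}{k-1}
=\binom{n-1}{k}\left(1+(\sqrt2-1)\frac{k}{n-1}\right).
\end{equation}
Binomial coefficients whose lower index is out of range are understood to be $0$.

\begin{theorem}\label{theo:main}
There is an absolute constant $c>0$ with the following property. If
$1\leq k\leq n-1$ and $\min\{k-1,\,n-1-k\}\leq cn$, then for every unit vector
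$\theta\in\R^n$,
\begin{equation}\label{eq:main}
V_k(K_\theta)\leq M_{n,k}-c\binom{n-2}{k-1}\delta(\theta).
\end{equation}
In particular, the maximum of $V_k(K_\theta)$ is $M_{n,k}$, and it is attained
exactly when $\delta(\theta)=0$.
\end{theorem}

For $k=n-1$, the bound $V_k(K_\theta)\leq M_{n,k}=\sqrt2$ was conjectured by
Hensley~\cite{hensley} and is the cube slicing theorem of Ball~\cite{ball}.
Chasapis, Nayar and Tkocz~\cite[Theorem~1.2]{cnt} strengthened it to
\begin{equation}\label{eq:cnt}
V_{n-1}(K_\theta)\leq\sqrt2-c_0\,\delta(\theta),
\end{equation}
where $c_0>0$ does not depend on $n$ or $\theta$. We shall use~\eqref{eq:cnt}.
The next intrinsic volume, $V_{n-2}$, is half the perimeter of the section.
Answering a question of Pe\l czy\'nski, K\"onig and Koldobsky~\cite{kk} proved
that $V_{n-2}(K_\theta)\leq M_{n,n-2}$ for all $n\geq3$. Their result is the
closest to ours, and for small $n$ it is not contained in
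Theorem~\ref{theo:main}. We know of no published determination of the maximum
for any $k\leq n-3$. Theorem~\ref{theo:main} provides it for a number of orders
that grows linearly with $n$, and hence for every fixed $k$ and every fixed
$n-k$ once $n$ is large.

For the volume, the maximal sections of arbitrary codimension were recently
found by Vu~\cite{vu}, and a new proof of Ball's theorem by means of the
divergence theorem appears in~\cite{within}. We refer to~\cite{survey} for a
survey of extremal sections.

\subsection{Intermediate orders}
We expect that $V_k(K_\theta)\leq M_{n,k}$ for all $n$, $k$ and $\theta$, but we
have not been able to prove this when both $k$ and $n-k$ are comparable to $n$.
In that range we obtain the following partial result.

\begin{theorem}\label{theo:all_k}
There is an absolute constant $c'>0$ such that, for all $1\leq k\leq n-1$, we
have $V_k(K_\theta)<M_{n,k}$ in each of the following cases:
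\begin{itemize}
\item[(a)] $0<\delta(\theta)\leq 1/250$;
\item[(b)] $\|\theta\|_\infty^2\geq 11/20$;
\item[(c)] $\|\theta\|_\infty\leq c'$.
\end{itemize}
\end{theorem}

By part~(a), the directions with $\delta(\theta)=0$ are strict local maximizers
of every intrinsic volume, in a neighborhood whose size depends on neither $n$
nor $k$. Part~(c) will be deduced from an asymptotic formula.

\begin{theorem}\label{theo:asympt}
Let $\theta^{(n)}\in\R^n$ be unit vectors with $\|\theta^{(n)}\|_\infty\to0$,
and let $k_n/n\to\tau\in(0,1)$. Then
$$
\lim_{n\to\infty}\frac{V_{k_n}(K_{\theta^{(n)}})}{\binom{n-1}{k_n}}
=\left(1-\Bigl(2-\frac\pi2\Bigr)\tau-\Bigl(\frac\pi3-1\Bigr)\tau^2\right)^{-1/2}
<1+(\sqrt2-1)\tau .
$$
\end{theorem}

Formally setting $\tau=1$ on the left gives $\sqrt{6/\pi}$, the familiar
limiting volume of the section orthogonal to the main diagonal. We have not
tried to estimate the constants $c$ and $c'$.

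\subsection{Weighted medians}
Let $\xi_1,\ldots,\xi_n$ be independent standard normal variables and suppose
that all $\theta_j$ are positive. The support function of $K_\theta$ at
$(\xi_1,\ldots,\xi_n)$ equals $\frac12\min_t\sum_j|\xi_j-t\theta_j|$. The minimum
is attained where the decreasing process
$$
S(t)=\sum_{j=1}^n\theta_j\sgn(\xi_j-t\theta_j)
$$
changes sign, that is, at the median of the sample $\xi_j/\theta_j$ taken with
the weights $\theta_j$. The $k$-faces of $K_\theta$ correspond to medians of
multiplicity $k+1$. Kabluchko and Zaporozhets~\cite{kz} described the
intrinsic volumes of simplices and crosspolytopes through multiple maxima of
Gaussian samples, and we shall compute external angles by the technique they
use for non-regular polytopes in~\cite[Section~3]{kz}.

The resulting formula can be differentiated in $t$. Each differentiation turns
one sign into a uniform variable and thereby links two consecutive orders $k$.
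For small $k$ this reduces the problem to a sharp lower bound for
$\int_0^\infty\E S(t)_+\,\dd t$, which may be viewed as a Khinchine inequality
with drift. We shall derive it from the identity $\E S(0)^2=1$ and a pointwise
inequality whose multipliers are read off from the extremal section.

\subsection{Organization of the paper}
Section~\ref{sec:exact} contains the exact formulae. In
Section~\ref{sec:special} we shall treat the directions in parts~(a) and~(b) of
Theorem~\ref{theo:all_k}. The Khinchine-type inequality is the subject of
Section~\ref{sec:width}, and the proof of Theorem~\ref{theo:main} is completed
in Section~\ref{sec:proof}. Section~\ref{sec:asympt} is devoted to
Theorem~\ref{theo:asympt} and part~(c) of Theorem~\ref{theo:all_k}.

\section{Exact formulae}\label{sec:exact}

\subsection{Notation}
Write $\varphi$ and $\Phi$ for the density and the distribution function of the
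standard normal law, and put
$$
\bPhi=1-\Phi,\qquad \omega=2\varphi(0)=\sqrt{2/\pi},\qquad x_+=\max\{x,0\}.
$$
The intrinsic volumes are continuous and monotone under inclusion. For a
polytope $P\subset\R^n$ they are given by
\begin{equation}\label{eq:faces}
V_k(P)=\sum_{F}\Vol_k(F)\,\gamma(F,P),
\end{equation}
see~\cite[Section~4.2]{schneider}. Here $F$ runs through the $k$-faces of $P$.
The external angle $\gamma(F,P)$ is the probability that a standard Gaussian
vector in the linear hull of the normal cone at $F$ belongs to this cone.

By symmetry we may assume that $\theta_1\geq\ldots\geq\theta_n\geq0$, in which
case $\delta(\theta)=|\theta-(e_1+e_2)/\sqrt2|\leq\sqrt2$. Both $V_k(K_\theta)$
and $\delta(\theta)$ are continuous in $\theta$. It therefore suffices to prove
our estimates for \emph{generic} $\theta$, meaning that $\theta_n>0$ and that no
sum $\pm\theta_1\pm\ldots\pm\theta_n$ vanishes. This is assumed from now on.

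Let $\xi_0,\xi_1,\ldots,\xi_n$ be standard normal, let $U_1,\ldots,U_n$ be
uniform on $[-1,1]$, and let all these variables be independent. For $t\in\R$
and $J\subset\{1,\ldots,n\}$, define
$$
\eps_j(t)=\sgn(\xi_j-t\theta_j),\qquad
\alpha_J=\sum_{j\in J}\theta_j^2,\qquad
S_J(t)=\sum_{j\in J}\theta_jU_j+\sum_{j\notin J}\theta_j\eps_j(t).
$$
The process $S_J$ is non-increasing, and $S_J(-t)$ has the same law as
$-S_J(t)$. Put
$$
q_J(t)=\P[S_J(t)>0],\qquad m_J(t)=\E S_J(t)_+ .
$$
If $|J|\geq2$, then $S_J(t)$ has a continuous density, whose value at $0$ is
denoted by $p_J(t)$. We abbreviate $S=S_\varnothing$, $m=m_\varnothing$ and
$J+j=J\cup\{j\}$.

\subsection{External angles of the section}
\begin{theorem}\label{theo:formula}
For all $1\leq k\leq n-1$ we have
\begin{equation}\label{eq:formula}
V_k(K_\theta)=\sum_{|I|=k+1}\alpha_IB_I,
\end{equation}
where
$$
B_I=\frac{2}{\sqrt{\alpha_I}}\,\E\, p_I\!\left(\frac{\xi_0}{\sqrt{\alpha_I}}\right)
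=\omega\int_\R\eee^{-\alpha_It^2/2}p_I(t)\,\dd t .
$$
\end{theorem}

\begin{proof}
\textsc{Step 1.} The $(k+1)$-faces of $Q_n$ are the sets
$$
F_{I,\eta}=\{x\in Q_n\colon x_j=\eta_j/2\text{ for }j\notin I\},
\qquad |I|=k+1,\quad \eta_j\in\{-1,1\}.
$$
Since $\theta^\perp$ contains no vertex of the cube, the $k$-faces of
$K_\theta$ are the non-empty sets among $F_{I,\eta}\cap\theta^\perp$. If $f_I$
denotes the density of $\sum_{i\in I}\theta_iU_i$, which is even, then
\begin{equation}\label{eq:face_volume}
\Vol_k(F_{I,\eta}\cap\theta^\perp)
=2\sqrt{\alpha_I}\,f_I\Bigl(\sum_{j\notin I}\eta_j\theta_j\Bigr).
\end{equation}
This also holds for an empty intersection.

\step{Step 2.} The normal cone of $K_\theta$ at $F_{I,\eta}\cap\theta^\perp$
consists of the vectors $r+t\theta$ such that $t\in\R$, $r_i=0$ for $i\in I$,
and $\eta_jr_j\geq0$ for $j\notin I$. Let $\theta_I=\sum_{i\in I}\theta_ie_i$.
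The vectors $e_j$, $j\notin I$, together with $\theta_I/\sqrt{\alpha_I}$ form an
orthonormal basis of the linear hull of the cone. A standard Gaussian vector in
this space is therefore
$$
\sum_{j\notin I}\xi_je_j+\xi_0\frac{\theta_I}{\sqrt{\alpha_I}}=r+t\theta,
\qquad t=\frac{\xi_0}{\sqrt{\alpha_I}},\quad r_j=\xi_j-t\theta_j\ \ (j\notin I).
$$
Hence the external angle equals
$\P[\eps_j(\xi_0/\sqrt{\alpha_I})=\eta_j\text{ for all }j\notin I]$.

\step{Step 3.} Multiply this probability by~\eqref{eq:face_volume} and sum over
$\eta$. The result is $2\sqrt{\alpha_I}\,\E\, p_I(\xi_0/\sqrt{\alpha_I})$, and
\eqref{eq:formula} follows from~\eqref{eq:faces}.
\end{proof}

\subsection{Differentiation}
Let $A$ and $B$ be disjoint sets of indices and
$$
W(t)=\sum_{j\in A}\theta_jU_j+\sum_{j\in B}\theta_j\eps_j(t).
$$
For $j\in B$, let $W^j(t)$ be the sum obtained by moving $j$ from $B$ to $A$. We
have $\P[\eps_j(t)=1]=\bPhi(t\theta_j)$ and
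$F(s+\theta_j)-F(s-\theta_j)=2\theta_j\E F'(s+\theta_jU_j)$ for every locally
Lipschitz function $F$. Consequently,
\begin{equation}\label{eq:diff}
-\frac{\dd}{\dd t}\E F(W(t))
=2\sum_{j\in B}\theta_j^2\varphi(t\theta_j)\,\E F'(W^j(t)).
\end{equation}
If $A\neq\varnothing$, the same computation applies to the indicator function
of $(0,\infty)$, with $\E F'(W^j(t))$ replaced by the density of $W^j(t)$ at
$0$. In particular,
\begin{align}
-q_J'(t)&=2\sum_{j\notin J}\theta_j^2\varphi(t\theta_j)\,p_{J+j}(t),
\qquad J\neq\varnothing,\label{eq:dq}\\
-m_J'(t)&=2\sum_{j\notin J}\theta_j^2\varphi(t\theta_j)\,q_{J+j}(t).\label{eq:dm}
\end{align}

\begin{lemma}\label{lem:szarek}
For all $t\in\R$,
$$
\E|W(t)|\geq\frac1{\sqrt2}\Bigl(\frac{\alpha_A}4+\alpha_B\Bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
The left-hand side is even in $t$. For $t\geq0$ we have $W^j(t)\leq W^j(0)$, and
$W^j(0)$ is symmetric, so that $\E\sgn W^j(t)\leq0$. By~\eqref{eq:diff},
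$\E|W(t)|\geq\E|W(0)|$. By Jensen's inequality, $\E|W(0)|$ does not increase
when each $U_j$ is replaced by $\frac12\sgn U_j$. It remains to apply Szarek's
inequality~\cite{szarek}, which states that
$\E|\sum_ja_j\sigma_j|\geq(\frac12\sum_ja_j^2)^{1/2}$ for independent symmetric
signs $\sigma_j$.
\end{proof}

\begin{lemma}\label{lem:tail}
For all $t>0$ we have $m(t)\leq1/(t\cosh(t/2))$.
\end{lemma}

\begin{proof}
Let $x\geq0$. Comparing a square with its inscribed disk gives
$(2\Phi(x)-1)^2\geq1-\eee^{-x^2/2}$, that is,
$4\Phi(x)\bPhi(x)\leq\eee^{-x^2/2}$. The derivative of $\log(\Phi/\bPhi)$ is
thus at least $4\varphi(0)>1$, whence $\bPhi(x)\leq1/(1+\eee^x)$ and
$$
\bPhi(x)\eee^{x/2}+\Phi(x)\eee^{-x/2}\leq\frac1{\cosh(x/2)}.
$$
Since $u\mapsto\log\cosh\sqrt u$ is concave and vanishes at $0$, we obtain
$$
\E\,\eee^{tS(t)/2}\leq\prod_{j=1}^n\frac1{\cosh(t\theta_j/2)}\leq\frac1{\cosh(t/2)}.
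$$
Now use the inequality $s_+\leq\eee^{ts/2}/t$.
\end{proof}

The next proposition rewrites~\eqref{eq:formula} as a sum over sets of size $k$
and as a sum over sets of size $k-1$.

\begin{proposition}\label{prop:TR}
For $J\ne\varnothing$, put $T_J=\sum_{j\notin J}\theta_j^2B_{J+j}$. Then
\begin{equation}\label{eq:T}
T_J=1-2\alpha_J\int_0^\infty t\,\eee^{-\alpha_Jt^2/2}q_J(t)\,\dd t\in[0,1].
\end{equation}
Moreover, for $1\leq k\leq n-1$,
\begin{equation}\label{eq:TR}
V_k(K_\theta)=\sum_{|J|=k}T_J=\binom nk-\sum_{|L|=k-1}R_L,
\end{equation}
where
$$
R_L=\sqrt{2\pi}\int_0^\infty t\,\eee^{-\alpha_Lt^2/2}(-m_L'(t))\,\dd t\geq0 .
$$
In particular,
\begin{equation}\label{eq:R0}
n-V_1(K_\theta)=R_\varnothing=\sqrt{2\pi}\int_0^\infty m(t)\,\dd t .
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:dq}, $T_J=\int_\R\eee^{-\alpha_Jt^2/2}(-q_J'(t))\,\dd t$. Since
$q_J(-t)=1-q_J(t)$, the integrand is even and $q_J(0)=1/2$. Integration by parts
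on $[0,\infty)$ yields~\eqref{eq:T}. The first equality in~\eqref{eq:TR} is
obtained by writing $\alpha_I=\sum_{j\in I}\theta_j^2$ in~\eqref{eq:formula}.
Next, \eqref{eq:dm} gives
$$
R_L=2\sum_{j\notin L}\theta_j^2\int_0^\infty t\,\eee^{-\alpha_{L+j}t^2/2}q_{L+j}(t)\,\dd t .
$$
Summing over $L$ and comparing with~\eqref{eq:T}, we arrive at
$\sum_LR_L=\sum_J(1-T_J)$. Formula~\eqref{eq:R0} follows by another integration
by parts, justified by Lemma~\ref{lem:tail}.
\end{proof}

\begin{remark}
The proof shows that $T_J=\E\exp(-\alpha_Jt_J^2/2)$, where
$t_J\in[-\infty,\infty]$ is the point at which $S_J$ changes sign. This point is
a weighted quantile, of random level, of the sample $\xi_j/\theta_j$,
$j\notin J$.
\end{remark}

\section{Two families of directions}\label{sec:special}

\subsection{Directions close to the extremal ones}
The following proposition implies part~(a) of Theorem~\ref{theo:all_k}.

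\begin{proposition}\label{prop:local}
If $\delta=\delta(\theta)\leq1/250$, then for all $1\leq k\leq n-1$,
$$
V_k(K_\theta)\leq M_{n,k}-\frac{\delta}{12}\binom{n-2}{k-1}.
$$
\end{proposition}

\begin{proof}
Write $a=\theta_1$, $b=\theta_2$, $\Delta=a-b$ and $\rho=(1-a^2-b^2)^{1/2}$. Then
$a,b\geq1/2$ and
$$
\delta^2=2-\sqrt2(a+b)=2-2\sqrt{1-\rho^2-\Delta^2/2}.
$$
It follows that $\rho^2+\Delta^2/2\leq\delta^2\leq2\rho^2+\Delta^2$ and hence
\begin{equation}\label{eq:delta}
\delta\leq6\max\{\Delta,\rho/3\}.
\end{equation}
Also, $\sqrt2\,a=1+u$ with $u=\Delta/\sqrt2-\delta^2/2$ and $|u|\leq\delta$.
From $1/(1+u)\leq1-u+2u^2$ we get
\begin{equation}\label{eq:1/a}
1/a\leq\sqrt2-\Delta+4\delta^2 .
\end{equation}
We split the sum
$V_k(K_\theta)=\sum_{|J|=k}\sum_{j\notin J}\theta_j^2B_{J+j}$ into three parts.

\step{Step 1.} By~\eqref{eq:T}, the sets $J$ disjoint from $\{1,2\}$ contribute
at most $\binom{n-2}{k}$.

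\step{Step 2.} Consider the terms in which $J$ meets $\{1,2\}$ and $j\geq3$. Here
$p_{J+j}\leq1/(2b)$ and $\alpha_{J+j}\geq b^2$, so that $B_{J+j}\leq b^{-2}\leq4$.
For each $j$ there are
$2\binom{n-3}{k-1}+\binom{n-3}{k-2}\leq2\binom{n-2}{k-1}$ such sets $J$. The total
contribution is at most $8\rho^2\binom{n-2}{k-1}$.

\step{Step 3.} The remaining terms add up to $\sum_I(a^2+b^2)B_I$, where $I$ runs
through the $\binom{n-2}{k-1}$ sets of size $k+1$ containing $\{1,2\}$. Fix such a
set. Since $a^2+b^2\leq\sqrt{\alpha_I}$, its term is at most
$2\E\, p_I(\xi_0/\sqrt{\alpha_I})$.

Write $S_I(t)=aU_1+bU_2+W(t)$ and $X=(|W(t)|-\Delta)_+$. The density of
$aU_1+bU_2$ is a trapezoid, which gives
$$
2p_I(t)=\frac1a\Bigl(1-\E\min\Bigl\{1,\frac X{2b}\Bigr\}\Bigr)
\leq\frac1a-\frac{\E X}{2ab}+\frac{\E X^2}{4ab^2}.
$$
We have $2ab\leq1$ and $4ab^2\geq1/2$. By Lemma~\ref{lem:szarek} and Jensen's
inequality, $\E X\geq(\rho/3-\Delta)_+$. Further, $|\E\eps_j(t)|\leq|t|\theta_j$
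implies $\E X^2\leq\E W(t)^2\leq\rho^2+t^2\rho^4$. Now put
$t=\xi_0/\sqrt{\alpha_I}$, so that $\E t^2\leq2$, and use~\eqref{eq:1/a}:
$$
2\E\, p_I(\xi_0/\sqrt{\alpha_I})\leq\sqrt2-\max\{\Delta,\rho/3\}+4\delta^2+6\rho^2 .
$$

Adding the three parts and recalling~\eqref{eq:delta}, we obtain
$$
V_k(K_\theta)\leq M_{n,k}-\binom{n-2}{k-1}\Bigl(\frac\delta6-18\delta^2\Bigr).
$$
For $\delta\leq1/250$, the last bracket is at least $\delta/12$.
\end{proof}

\subsection{Directions with a dominant coordinate}
Dropping the constraint $|x_1|\leq1/2$ enlarges $K_\theta$ to a parallelotope
with edge vectors $e_j-(\theta_j/\theta_1)e_1$, $j\geq2$. The edges indexed by
$J\subset\{2,\ldots,n\}$ span the volume
$(1+\alpha_J/\theta_1^2)^{1/2}\leq1+\alpha_J/(2\theta_1^2)$. Summing over all
$J$ of size $k$ yields
\begin{equation}\label{eq:parallelotope}
V_k(K_\theta)\leq\binom{n-1}{k}
\left(1+\frac{1-\theta_1^2}{2\theta_1^2}\cdot\frac k{n-1}\right).
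\end{equation}
If $\theta_1^2\geq11/20$, then $(1-\theta_1^2)/(2\theta_1^2)\leq9/22<\sqrt2-1$.
In view of~\eqref{eq:M}, this proves part~(b) of Theorem~\ref{theo:all_k}.

\section{A Khinchine inequality with drift}\label{sec:width}

If $\delta(\theta)=0$, then $n-V_1(K_\theta)=2-\sqrt2$. We shall show that
$R_\varnothing=n-V_1(K_\theta)$ exceeds this value for all other directions,
uniformly in $n$.

\begin{proposition}\label{prop:width}
For every $\delta_0>0$ there is $\kappa>0$, not depending on $n$, such that
$\delta(\theta)\geq\delta_0$ implies
$$
R_\varnothing=\sqrt{2\pi}\int_0^\infty m(t)\,\dd t\geq2-\sqrt2+\kappa .
$$
\end{proposition}

\subsection{A pointwise inequality}
Let $h=\varphi/\bPhi$ be the normal hazard rate. It satisfies $h(0)=\omega$ and
$h'(x)=h(x)(h(x)-x)$. By Sampford~\cite{sampford}, $h$ is convex and $0<h'<1$.
In particular, $h(x)-x$ is positive and strictly decreasing, and
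$h(x)\leq\omega+x$ for $x\geq0$. We also need Boyd's inequality~\cite{boyd},
$$
\frac1{h(x)}\geq\frac{\pi}{(\pi-1)x+\sqrt{x^2+2\pi}},\qquad x\geq0 .
$$
With $u=\omega x/2$, it reads $(h(x)-x)/\omega\leq\sqrt{1+u^2}-u$, and so
\begin{equation}\label{eq:boyd}
\frac{h(x)-x}{\omega}\leq\frac1{1+u}=\frac2{2+\omega x},\qquad x\geq0 .
\end{equation}

\begin{lemma}\label{lem:key}
Let $\zeta\colon[0,\infty)\to[0,\infty)$ be continuously differentiable, with
$\zeta(0)=0$ and with $\zeta$, $\zeta'$ bounded. Define
$$
a_j(t)=\max\Bigl\{4\varphi(t\theta_j),\;
h(t\theta_j)\Bigl(2-\frac{\zeta(t)}{\theta_j}\Bigr)\Bigr\}.
$$
Then
\begin{equation}\label{eq:key}
\frac12\leq\int_0^\infty\Bigl(\zeta'(t)+\sum_{j=1}^n\theta_j^2a_j(t)\Bigr)m(t)\,\dd t .
\end{equation}
\end{lemma}

\begin{proof}
The function $\E S(t)_+^2$ equals $1/2$ at $t=0$ and tends to $0$ as
$t\to\infty$. Applying~\eqref{eq:diff} to $F(s)=s_+^2$, we get
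\begin{equation}\label{eq:half}
\frac12=4\sum_{j=1}^n\theta_j^2\int_0^\infty\varphi(t\theta_j)\,m_{\{j\}}(t)\,\dd t .
\end{equation}
Fix $j$ and $t\geq0$, and write $x=t\theta_j$. We claim that for every $s\in\R$,
\begin{multline}\label{eq:pointwise}
4\varphi(x)\,\E(s+\theta_jU_j)_+
\leq a_j(t)\bigl(\bPhi(x)(s+\theta_j)_++\Phi(x)(s-\theta_j)_+\bigr)\\
+2\zeta(t)\varphi(x)\,\P[s+\theta_jU_j>0].
\end{multline}
For $s\leq-\theta_j$, both sides vanish. At $s=\theta_j$, the claim reads
$4\varphi(x)\theta_j\leq2a_j(t)\bPhi(x)\theta_j+2\zeta(t)\varphi(x)$, which holds
by the definition of $a_j$. On $[-\theta_j,\theta_j]$, the left-hand side is
convex and the right-hand side is affine. On $[\theta_j,\infty)$, both sides are
affine, with slopes $4\varphi(x)\leq a_j(t)$. This proves~\eqref{eq:pointwise}.

Substituting $s=\sum_{i\neq j}\theta_i\eps_i(t)$ and taking expectations gives
$$
4\varphi(t\theta_j)m_{\{j\}}(t)\leq a_j(t)m(t)+2\zeta(t)\varphi(t\theta_j)q_{\{j\}}(t).
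$$
Insert this into~\eqref{eq:half}. By~\eqref{eq:dm}, the terms containing $\zeta$
add up to $\int_0^\infty\zeta\cdot(-m')\,\dd t=\int_0^\infty\zeta' m\,\dd t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:width}}
If $\theta_1^2\geq11/20$, then~\eqref{eq:parallelotope} gives
$R_\varnothing\geq13/22>2-\sqrt2$. The other directions fall into three cases.

\step{Case 1: $\theta_1^2\leq1/2$.} We choose $\zeta$ so that~\eqref{eq:key} is
an equality for the extremal section. Put
$$
A=\frac{\sqrt\pi}{2(\sqrt2-1)},\qquad
y(x)=\frac{2A}{\bPhi(x)^2}\int_x^\infty\bPhi(u)^2\,\dd u .
$$
Since $\int_0^\infty\bPhi(u)^2\,\dd u=(\sqrt2-1)/(2\sqrt\pi)$, we have $y(0)=2$.
Also, $y'=2hy-2A$. Writing $\bPhi(x+u)/\bPhi(x)=\exp(-\int_0^uh(x+v)\,\dd v)$ and
rescaling both variables by $h(x)$, we find
$$
h(x)y(x)=2A\int_0^\infty\exp\left(-2\int_0^u
\frac{h(x+v/h(x))}{h(x)}\,\dd v\right)\dd u .
$$
For $v>0$, the logarithm of the inner integrand is
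$\int_0^{v/h(x)}(h(x+s)-x-s)\,\dd s$, which is positive and strictly decreasing
in $x$. Therefore $hy$ is strictly increasing on $[0,\infty)$, starts at
$2\omega=4\varphi(0)$, and stays below $A$. In particular, $y$ is decreasing.

Now define
$$
\zeta(t)=\frac{2-y(t/\sqrt2)}{\sqrt2},\qquad a_*(t)=h(t/\sqrt2)\,y(t/\sqrt2).
$$
Then $\zeta$ is admissible in Lemma~\ref{lem:key}, and $\zeta'+a_*=A$. As
$\theta_j\leq1/\sqrt2$, we have $2-\zeta(t)/\theta_j\leq y(t/\sqrt2)$, so that
\begin{equation}\label{eq:aj}
a_j(t)\leq\max\{4\varphi(0),\,h(t\theta_j)\,y(t/\sqrt2)\}\leq a_*(t).
\end{equation}
Thus~\eqref{eq:key} yields $R_\varnothing\geq\sqrt{2\pi}/(2A)=2-\sqrt2$.

To obtain a gap, note that $\delta(\theta)^2\leq2-2\sqrt2\,\theta_2$, whence
$\theta_j\leq1/\sqrt2-\delta_0^2/3$ for all $j\geq2$. By~\eqref{eq:aj} and the
strict monotonicity of $h$ and $a_*$, there is $\kappa_1>0$, depending only on
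$\delta_0$, such that $a_j(t)\leq a_*(t)-\kappa_1$ for $j\geq2$ and
$t\in[\frac14,\frac12]$. Moreover, $m(0)\geq1/(2\sqrt2)$ by
Lemma~\ref{lem:szarek}, and $-m'\leq\varphi(0)$ on $[0,\infty)$
by~\eqref{eq:dm}. Hence $m\geq0.15$ on $[0,\frac12]$. Since
$\sum_{j\geq2}\theta_j^2\geq1/2$, inequality~\eqref{eq:key} improves to
$$
\frac12\leq A\int_0^\infty m(t)\,\dd t-\frac{0.15\,\kappa_1}{8}.
$$

\step{Case 2: $1/2<\theta_1^2<11/20$ and $\theta_2^2\leq0.3\,\theta_1^2$.} This
time we take
$$
\zeta(t)=\theta_1z(t\theta_1),\qquad z(x)=2-\frac{2(h(x)-x)}{\omega}.
$$
Write $x=t\theta_1$. We have
$h(x)(2-z(x))=2h'(x)/\omega\geq2h'(0)/\omega=2\omega$. Thus
$a_1(t)=2h'(x)/\omega$ and
$$
\zeta'(t)+\theta_1^2a_1(t)=2\theta_1^2/\omega .
$$
Let $j\geq2$ and $r=\theta_j/\theta_1$, so that $2r^2\leq0.6<\omega^2$.
By~\eqref{eq:boyd} and the bound $h(rx)\leq\omega+rx$,
$$
z(x)\geq\frac{2\omega x}{2+\omega x}\geq\frac{2r^2x}{\omega+rx}
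\geq2r\Bigl(1-\frac{\omega}{h(rx)}\Bigr).
$$
Equivalently, $h(rx)(2-z(x)/r)\leq2\omega$, and so $a_j(t)\leq2\omega$. The
bracket in~\eqref{eq:key} is therefore at most
$2\theta_1^2/\omega+2\omega(1-\theta_1^2)<2.1$. This gives
$R_\varnothing\geq\sqrt{2\pi}/4.2>0.59>2-\sqrt2$.

\step{Case 3: $\theta_1^2>1/2$ and $\theta_2^2>0.3\,\theta_1^2$.} Put
$$
\Delta=\theta_1-\theta_2,\qquad W=\sum_{j\geq3}\theta_j\eps_j(t),\qquad
r=\frac{\theta_2}{\theta_1},\qquad y=\sum_{j\geq3}\frac{\theta_j^2}{\theta_1^2},
$$
so that $\sqrt{0.3}\leq r\leq1$ and $0\leq y\leq1-r^2$. If $\eps_1(t)=1$, then
$S_+\geq S$. If in addition $\eps_2(t)=-1$, then $S_+=S+(-W-\Delta)_+$. If
$\eps_1(t)=-1$ and $\eps_2(t)=1$, then $S_+=(W-\Delta)_+$. For $t\geq0$, the last
sign pattern is at least as likely as the preceding one. Hence
$$
m(t)\geq\bPhi(t\theta_1)\Bigl(\theta_1-\sum_{j\geq2}\theta_j(2\Phi(t\theta_j)-1)\Bigr)
+\bPhi(t\theta_1)\Phi(t\theta_2)\,\E(|W|-\Delta)_+ .
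$$
By Lemma~\ref{lem:szarek}, the last expectation is at least
$\theta_1(\sqrt{y/2}-1+r)_+$. We integrate with the help of the formulae
$$
\int_0^\infty\bPhi(ta)\,\dd t=\frac{1}{\sqrt{2\pi}\,a},\qquad
\int_0^\infty\bPhi(ta)(2\Phi(tb)-1)\,\dd t=\frac{\sqrt{a^2+b^2}-a}{\sqrt{2\pi}\,ab},
$$
valid for $a,b>0$, and obtain
$$
R_\varnothing\geq1-\sum_{j\geq2}\Bigl(\sqrt{1+\theta_j^2/\theta_1^2}-1\Bigr)
+\frac12\Bigl(1+\frac{\sqrt{1+r^2}-1}{r}\Bigr)\bigl(\sqrt{y/2}-1+r\bigr)_+ .
$$
The coefficient of the last factor increases with $r$ and exceeds $5/8$ at
$r=\sqrt{0.3}$. Thus $R_\varnothing\geq1-G(r,y)$, where
$$
G(r,y)=\sqrt{1+r^2}-1+\frac y2-\frac58\bigl(\sqrt{y/2}-1+r\bigr)_+ .
$$
Since $\delta(\theta)^2\leq1-r$ in the present case, we have
$r\leq1-\delta_0^2$. By compactness, it remains to check that
$G(r,y)<\sqrt2-1$ whenever $r<1$.

As a function of $y$, $G$ is increasing up to $y_0=2(1-r)^2$ and convex beyond
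this point. It is therefore enough to consider $y=y_0$ and $y=1-r^2$. The
function $G(r,y_0)=\sqrt{1+r^2}-1+(1-r)^2$ is convex in $r$, equals $\sqrt2-1$
at $r=1$, and is less than $0.35$ at $r=\sqrt{0.3}$. This settles the first
value. For $y=1-r^2\in(0,0.7]$, we use
$$
\sqrt{1+r^2}\leq\sqrt2\Bigl(1-\frac y4-\frac{y^2}{32}\Bigr),\qquad
1-r\leq\frac{y}{1+\sqrt{0.3}}
$$
to get
$$
G(r,y)-(\sqrt2-1)\leq\sqrt y\,\bigl(0.551\sqrt y-0.044\,y^{3/2}-0.441\bigr).
$$
The bracket is increasing on $(0,0.7]$ and is less than $-0.005$ at $y=0.7$.
The proof of Proposition~\ref{prop:width} is complete. \qed

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

Put $\delta_0=1/250$. By Proposition~\ref{prop:local}, we may assume that
$\delta(\theta)\geq\delta_0$. Since $\delta(\theta)\leq\sqrt2$, it suffices to
bound $M_{n,k}-V_k(K_\theta)$ from below by a positive absolute constant times
$\binom{n-2}{k-1}$.

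\subsection{Small orders}
Let $\kappa$ be the constant that Proposition~\ref{prop:width} associates with
$\delta_0$. We first show that $R_L$ is not much smaller than $R_\varnothing$
when $\alpha_L$ is small. The difference
$S_L(t)-S(t)=\sum_{j\in L}\theta_j(U_j-\eps_j(t))$ has variance at most
$4\alpha_L/3$, and its mean is at most $|t|\alpha_L$ in absolute value. Hence
$$
|m_L(t)-m(t)|\leq2\sqrt{\alpha_L}+|t|\alpha_L .
$$
As $m_L$ is non-increasing, for every $\Lambda>0$ we have
\begin{align*}
\frac{\eee^{\alpha_L\Lambda^2/2}R_L}{\sqrt{2\pi}}
&\geq\int_0^\Lambda t\,(-m_L'(t))\,\dd t
=\int_0^\Lambda(m_L(t)-m_L(\Lambda))\,\dd t\\
&\geq\frac{R_\varnothing}{\sqrt{2\pi}}-\int_\Lambda^\infty m(t)\,\dd t
-\Lambda m(\Lambda)-2\Lambda\bigl(2\sqrt{\alpha_L}+\Lambda\alpha_L\bigr).
\end{align*}
By Lemma~\ref{lem:tail}, the second and third terms tend to $0$ as
$\Lambda\to\infty$, uniformly in $n$ and $\theta$. Choosing first $\Lambda$ large
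and then $\alp```

```latex
% (continuation of the same file; the sentence above resumes here)
ha_0>0$ small, we conclude that
$$
R_L\geq2-\sqrt2+\kappa/2\qquad\text{whenever }\alpha_L\leq\alpha_0 .
$$
The average of $\alpha_L$ over the sets of size $k-1$ is $(k-1)/n$. By Markov's
inequality, the proportion of these sets with $\alpha_L>\alpha_0$ is at most
$(k-1)/(n\alpha_0)$, and for them we use $R_L\geq0$. If $(k-1)/n$ is smaller than
a suitable absolute constant, \eqref{eq:TR} now gives
$$
\binom nk-V_k(K_\theta)\geq\Bigl(2-\sqrt2+\frac\kappa4\Bigr)\binom n{k-1}.
$$
On the other hand,
$$
\binom nk-M_{n,k}=(2-\sqrt2)\binom{n-2}{k-1}+\binom{n-2}{k-2}
\leq(2-\sqrt2)\binom n{k-1},
$$
because $\binom n{k-1}\geq\binom{n-2}{k-1}+2\binom{n-2}{k-2}$ and
$2(2-\sqrt2)>1$. Therefore
$M_{n,k}-V_k(K_\theta)\geq\frac\kappa4\binom{n-2}{k-1}$.

\subsection{Large orders}
Put $\sigma=(n-1-k)/n$, and let $|I|=k+1$. The density $f_I$ is even and
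unimodal, so that $p_I(t)\leq f_I(0)$ and
$\alpha_IB_I\leq2\sqrt{\alpha_I}f_I(0)$. The right-hand side is the volume of the
central section of the unit cube in $\R^I$ orthogonal to
$\bar\theta_I=\theta_I/\sqrt{\alpha_I}$. We have
$|\theta-\bar\theta_I|^2=2-2\sqrt{\alpha_I}\leq2(1-\alpha_I)$, and the function
$\delta$ is $1$-Lipschitz. Applying~\eqref{eq:cnt} in $\R^I$ gives
$$
\alpha_IB_I\leq\sqrt2-c_0\delta_0+c_0\sqrt{2(1-\alpha_I)} .
$$
The average of $1-\alpha_I$ over all $I$ equals $\sigma$, and
$\binom n{k+1}=\binom{n-1}k/(1-\sigma)$. By~\eqref{eq:formula} and Jensen's
inequality,
$$
V_k(K_\theta)\leq\binom{n-1}{k}\frac{\sqrt2-c_0\delta_0+c_0\sqrt{2\sigma}}{1-\sigma}.
$$
By~\eqref{eq:M}, $M_{n,k}\geq\binom{n-1}{k}(\sqrt2-\sigma)$. If $\sigma$ is
smaller than a suitable absolute constant, it follows that
$$
M_{n,k}-V_k(K_\theta)\geq\frac{c_0\delta_0}2\binom{n-1}k
\geq\frac{c_0\delta_0}2\binom{n-2}{k-1}.
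$$
This proves Theorem~\ref{theo:main}. \qed

\section{Asymptotics}\label{sec:asympt}

\begin{proof}[Proof of Theorem~\ref{theo:asympt}]
By continuity we may take the vectors $\theta=\theta^{(n)}$ to be generic. Let
$J$ be a uniformly distributed set of size $k_n$. The variable $\alpha_J$ has
mean $k_n/n$ and variance at most $\sum_j\theta_j^4\leq\|\theta\|_\infty^2$, so
it converges to $\tau$ in probability.

Consider a deterministic sequence of sets $J$ with $\alpha_J\to\tau$, and fix
$t$. Then $S_J(t)$ is a sum of independent terms bounded by $\|\theta\|_\infty$.
Its mean tends to $-\omega(1-\tau)t$ and its variance to $1-2\tau/3$. By the
central limit theorem,
$$
q_J(t)\to\bPhi(\mu t),\qquad \mu=\frac{\omega(1-\tau)}{\sqrt{1-2\tau/3}}.
$$
Dominated convergence in~\eqref{eq:T} yields
$$
T_J\to1-2\tau\int_0^\infty t\,\eee^{-\tau t^2/2}\,\bPhi(\mu t)\,\dd t
=\frac{\mu}{\sqrt{\mu^2+\tau}}=\frac{1-\tau}{\sqrt{P(\tau)}},
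$$
where $P(\tau)=1-(2-\frac\pi2)\tau-(\frac\pi3-1)\tau^2$. Since $0\leq T_J\leq1$,
the average of $T_J$ over all sets of size $k_n$ has the same limit. The asserted
limit now follows from~\eqref{eq:TR} and
$\binom n{k_n}/\binom{n-1}{k_n}\to1/(1-\tau)$.

Finally, the function $\log P(\tau)+2\log(1+(\sqrt2-1)\tau)$ is concave on
$[0,1]$. It vanishes at $0$ and equals $\log(\pi/3)>0$ at $1$. Hence it is
positive on $(0,1)$, which is the required strict inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:all_k}\,{\rm(c)}]
Suppose that no such $c'$ exists. Then there is a sequence of triples
$(n,k,\theta)$ with $\|\theta\|_\infty\to0$ and $V_k(K_\theta)\geq M_{n,k}$.
Necessarily $n\to\infty$, and eventually $\delta(\theta)>0$. By
Theorem~\ref{theo:main}, the ratios $k/n$ stay away from $0$ and $1$. Along a
subsequence they converge to some $\tau\in(0,1)$, and
Theorem~\ref{theo:asympt} contradicts~\eqref{eq:M}.
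\end{proof}

\begin{remark}
Any counterexample to the inequality $V_k(K_\theta)\leq M_{n,k}$ must have
$cn<k<(1-c)n$, $c'<\|\theta\|_\infty<\sqrt{11/20}$ and $\delta(\theta)>1/250$.
Whether one exists remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ball}
K.~Ball, Cube slicing in $\R^n$,
\emph{Proc. Amer. Math. Soc.} \textbf{97} (1986), 465--473.

\bibitem{boyd}
A.~V.~Boyd, Inequalities for Mills' ratio,
\emph{Rep. Statist. Appl. Res. Un. Japan. Sci. Engrs.} \textbf{6} (1959), 44--46.

\bibitem{cnt}
G.~Chasapis, P.~Nayar and T.~Tkocz, Slicing $\ell_p$-balls reloaded: stability,
planar sections in $\ell_1$, \emph{Ann. Probab.} \textbf{50} (2022), 2344--2372.

\bibitem{within}
Cube slicing from within, preprint (2026), arXiv:2612.16009.

\bibitem{hensley}
D.~Hensley, Slicing the cube in $\R^n$ and probability,
\emph{Proc. Amer. Math. Soc.} \textbf{73} (1979), 95--100.

\bibitem{kz}
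Z.~Kabluchko and D.~Zaporozhets, Expected volumes of Gaussian polytopes,
external angles, and multiple order statistics,
\emph{Trans. Amer. Math. Soc.} \textbf{372} (2019), 1709--1733.

\bibitem{kk}
H.~K\"onig and A.~Koldobsky, On the maximal perimeter of sections of the cube,
\emph{Adv. Math.} \textbf{346} (2019), 773--804.

\bibitem{survey}
P.~Nayar and T.~Tkocz, Extremal sections and projections of certain convex
bodies: a survey, arXiv:2210.00885.

\bibitem{sampford}
M.~R.~Sampford, Some inequalities on Mill's ratio and related functions,
\emph{Ann. Math. Statist.} \textbf{24} (1953), 130--132.

\bibitem{schneider}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded
edition, Cambridge University Press, 2014.

\bibitem{szarek}
S.~J.~Szarek, On the best constants in the Khinchin inequality,
\emph{Studia Math.} \textbf{58} (1976), 197--208.

\bibitem{vu}
Vu Khac Ky, Maximal sections of the cube, preprint (2026), arXiv:2611.30144.

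\end{thebibliography}

\end{document}
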